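\documentclass[twoside,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\PrL}{\mathsf{Pr}}
\newcommand{\Mfld}{\mathsf{Mfld}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Rad}{\mathsf{Rad}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
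\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Brane topology for stacks and\\ the cyclic Deligne conjecture in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the shifted chains on the stack of maps from $S^n$ to an oriented stack $[M/G]$ form an algebra over the framed little $(n+1)$-discs operad, for every $n\geq1$. The group $SO(n+1)$ acts by rotating the sphere, and the multiplication is the brane product. Here $G$ is any compact Lie group and $M$ is any compact $G$-manifold, possibly with boundary. The coefficients may be a ring or a generalized homology theory such as $K$-theory. This gives the chain level form of the brane topology of Sullivan and Voronov, and proves for these stacks a claim of Behrend, Ginot, Noohi and Xu. The main tool is a description of framed $E_{n+1}$-algebras by $n$-dimensional data and a rotation invariant cyclic vector. It also yields the cyclic Deligne conjecture for $E_n$-algebras. Examples include Tate--Hochschild cochains of finite groups and the equivariant homology of based loop groups.
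\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Chas and Sullivan~\cite{CS} discovered that the homology of the free loop space of an oriented manifold is a Batalin--Vilkovisky algebra. Equivalently, the homology of the framed little $2$-discs operad acts on it. Sullivan and Voronov proposed the same picture in every dimension, under the name of brane topology~\cite{CV}. The circle is replaced by $S^n$, and the operad by that of framed little $(n+1)$-discs. The action is expected to exist already on chains.

Behrend, Ginot, Noohi and Xu~\cite{BGNX} extended string topology to oriented stacks, so as to treat manifolds, orbifolds and classifying stacks together. For an oriented stack $\XX$ of dimension $d$ they defined the brane product
\[
H_p(\Map(S^n,\XX))\otimes H_q(\Map(S^n,\XX))\longrightarrow H_{p+q-d}(\Map(S^n,\XX)).
\]
They stated as a claim, without proof, that it belongs to an action of the homology of the $n$-dimensional cactus operad, or equivalently of the framed little $(n+1)$-discs operad. The obstacle is that the Gysin maps have to be chosen coherently over all configurations of discs.

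The aim of this paper is to construct this action on chains. Our main result is Theorem~\ref{T:main}:

\begin{quote}\itshape
Let $\XX=[M/G]$ be an oriented stack of dimension $d$, with $G$ a compact Lie group and $M$ a compact manifold, possibly with boundary. For every $n\geq 1$, the complex $C_*(\Map(S^n,\XX))[-d]$ is a non-unital framed $E_{n+1}$-algebra. Its $SO(n+1)$-action is the rotation action, and its product is the brane product. If $\XX$ is a closed manifold, the algebra is unital.
\end{quote}

As far as we know, for $n\geq2$ this was open even for closed manifolds.

Two difficulties have to be overcome. The first is the rotation group. The known constructions of an $E_{n+1}$-structure treat one direction of $\RR^{n+1}$ differently from the other $n$, so they only show an $SO(n)$-symmetry. We let the distinguished direction be the \emph{radial} one. This is compatible with all rotations, but it leaves a singularity at the origin. At the origin we place the chains on $\Map(S^n,\XX)$, viewed as a module. We then show that the singularity is removable exactly when the module has a rotation invariant free generator (Theorem~\ref{T:rec}). For a closed manifold, the generator is the fundamental class of the constant maps.

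The second difficulty is specific to stacks. The homology of a stack with non-trivial inertia groups need not contain a fundamental class, and the brane product need not have a unit. The fundamental class only appears after completing with respect to Chern classes. In Section~\ref{S:completion} we show that this completion is compatible with the whole module structure and with rotations. The brane algebra is then the kernel of a morphism of unital framed algebras.

Sections~\ref{S:duality} and~\ref{S:rec} set up duality for stacks and prove the recognition theorem. In Section~\ref{S:operators} we construct the operators that act on chains of mapping stacks, and in Section~\ref{S:brane} we prove the main theorem. In Section~\ref{S:Deligne} the same method gives the cyclic Deligne conjecture for $E_n$-algebras. Section~\ref{S:examples} contains examples.

\smallskip

For manifolds, operations on homology were studied in~\cite{CV,Ch,Bar}. Unframed $E_{n+1}$-structures on chains were obtained by Hu~\cite{Hu} and, for $n$-connected manifolds, by Ginot, Tradler and Zeinalian~\cite{GTZ}. To\"en~\cite{To} and Pourcelot~\cite{Po} constructed the action by correspondences, before any Gysin map is taken. Bianchi~\cite{Bi} recently built coherent string operations for Poincar\'e duality spaces, parametrized by graph cobordisms.

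The closest earlier result is the theorem of Brav and Rozenblyum~\cite{BR}. They treat $n=1$, and show that a Calabi--Yau structure on a category, absolute or relative, gives a framed $E_2$-structure on Hochschild cochains. Our treatment of the boundary is modelled on their relative case. The principle that an invariant vector on $S^n$ should determine a theory of dimension $n+1$ comes from Lurie's inductive form of the cobordism hypothesis~\cite[\S3.1]{TFT}, which we do not use. The action of higher Hochschild cochains on factorization homology is due to Horel~\cite{Ho}, following Kontsevich and Soibelman. Realizing such cochains as endomorphisms of a unit object is also known~\cite{BZFN,To}.

Two limitations should be stated. The claim in~\cite{BGNX} concerns all oriented Hurewicz stacks, while we treat the quotients $[M/G]$ above and their interiors. These include all compact orbifolds~\cite{Pa} and all classifying stacks of compact Lie groups. Also, we construct the operadic structure only, and not operations for arbitrary $(n+1)$-dimensional cobordisms.

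\subsection*{Conventions}

\subsubsection*{Categories and coefficients}
Categories are $\infty$-categories, and limits, colimits and tensor products are derived. We fix a commutative ring spectrum $R$, for instance an ordinary commutative ring. We write $\Mod$ for $R$-modules, $\Alg$ for associative $R$-algebras, and $\PrL$ for presentable $R$-linear categories. Chains and cochains have coefficients in $R$. Modules over an algebra are left modules unless we say otherwise.

\subsubsection*{Operads}
We fix $n\geq1$. A \emph{framed $E_m$-algebra} is an algebra over the operad of little $m$-discs with rotations. A \emph{non-unital} one has no operations of arity zero. The word \emph{equivariant} always refers to a homotopy coherent action of $SO(n+1)$.

\subsubsection*{Manifolds}
We write $\Mfld$ for the symmetric monoidal category of compact oriented smooth $n$-manifolds, possibly with boundary, and spaces of orientation preserving embeddings. The disjoint unions of discs form the full subcategory $\Disk$.

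\subsubsection*{Stacks}
Throughout, $\XX=[M/G]$, where $G$ is a compact Lie group with Lie algebra $\mathfrak g$ and $M$ is a compact $G$-manifold, possibly with boundary. We put
\[
d=\dim M-\dim G,\qquad X_1=M_{hG},\qquad X_0=(\partial M)_{hG}.
\]
An \emph{orientation} of $\XX$ is a Thom class over $R$ for the virtual bundle $TM-\mathfrak g$ on $X_1$. We fix one.

Embedding $G$ in $U(r)$ and replacing $M$ by $U(r)\times_GM$ does not change $\XX$. So we assume $G=U(r)$, where $r=0$ is allowed. If $r>0$, we assume that $R$ is complex oriented. This holds for ordinary rings, for $KU$ and for $MU$.

A map from a compact manifold $Q$ to $\XX$ is a principal $G$-bundle with a $G$-map to $M$. The classifying spaces of the gauge groups are the components of $\Map(Q,BG)$. Hence the classifying space of $\Map(Q,\XX)$ is the mapping space $X_1^Q$, and $C_*(\Map(Q,\XX))=C_*(X_1^Q)$.

\section{Duality for stacks}\label{S:duality}

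\subsection{Local systems}\label{SS:loc}

To keep track of the boundary we work with pairs. A \emph{pair} $S$ is a map of spaces $j\colon S_0\to S_1$. For a space $Y$ we put $S^Y=(S_0^Y\to S_1^Y)$. The stack $\XX$ determines the pair $X=(X_0\to X_1)$. A reader interested only in closed stacks may ignore everything with index $0$ or $\partial$.

A \emph{local system} $\cF$ on $S$ consists of local systems of $R$-modules $\cF_0$ on $S_0$ and $\cF_1$ on $S_1$, with a map $\cF_0\to j^*\cF_1$. These form a symmetric monoidal category $\Loc(S)$ with unit $\one$. We put
\[
C^*(S;\cF)=\Hom(\one,\cF),\qquad
C_*(S;\cF)=\cofib\big(C_*(S_0;\cF_0)\to C_*(S_1;\cF_1)\big).
\]
Both are modules over $C^*(S)=\End(\one)=C^*(S_1)$, naturally in $\cF$. We write $C_*(S)$ for $C_*(S;\one)$.

For a map of pairs $f$, the pullback $f^*$ has a left adjoint $f_!$, given in each component by chains on the homotopy fibres. Base change and the projection formula hold, because they hold in each component. Consequently $\Loc$ extends to a lax symmetric monoidal functor from spans of pairs to $\PrL$; see~\cite[\S3.3]{HM}. It sends a span with legs $f$ and $g$ to $g_!f^*$. The restriction $\cF\mapsto\cF_0$ commutes with all of this structure.

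\subsection{Torsion and completion}\label{SS:torsion}

Let $B=C^*(X)$, and let $c_1,\dots,c_r\in\pi_*B$ be the Chern classes pulled back from $BU(r)$. Let $K$ be the Koszul module, that is, the tensor product over $B$ of the cones of the $c_i$. Let $B_\loc$ be the \v{C}ech complex, that is, the limit of the localizations $B[(\prod_{i\in I}c_i)^{-1}]$ over the non-empty subsets $I$ of $\{1,\dots,r\}$. For $r=0$ we have $K=B$ and $B_\loc=0$.

A $B$-module $P$ is called
\begin{itemize}
\item \emph{torsion} if $B_\loc\otimes_BP=0$;
\item \emph{local} if $K\otimes_BP=0$;
\item \emph{complete} if $\Hom_B(B_\loc,P)=0$.
\end{itemize}
We use the following standard facts~\cite{DG}. The fibre of $B\to B_\loc$ lies in the localizing subcategory generated by $K$. A module $P$ is local if and only if $P\to B_\loc\otimes_BP$ is an equivalence, and if and only if $\Hom_B(K,P)=0$. There are no non-zero maps from local to complete modules. Torsion modules are closed under colimits, and complete modules under limits. A \emph{completion} is a map with complete target and local fibre. It is initial among maps to complete modules.

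\subsection{The duality map}

\begin{prop}\label{P:dual}
For $\cF\in\Loc(X)$ the module $C_*(X;\cF)$ is torsion, and there is a natural completion map
\[
\nu\colon C_*(X;\cF)[-d]\longrightarrow C^*(X;\cF).
\]
\end{prop}

\begin{proof}
The ring $B$ acts on a stalk of $\cF$ through a map $B\to R$ that kills every $c_i$. So the stalks are torsion and complete. The source of $\nu$ is built from stalks by colimits, and the target by limits. Hence the source is torsion and the target is complete.

Let $E$ be the cohomology of the pair $(\partial M\to M)$ with coefficients in $\cF$. This is an $R$-module with $G$-action, and $E^{hG}=C^*(X;\cF)$. Poincar\'e--Lefschetz duality identifies $E$ with the homology of this pair with coefficients in $\cF\otimes S^{-TM}$. Indeed, for $\cF=(0,\cF_1)$ this is duality for $(M,\partial M)$, and for $\cF=(\cF_0,0)$ it is duality for $\partial M$. The orientation therefore gives
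\[
(E\otimes S^{\mathfrak g})_{hG}\simeq C_*(X;\cF)[-d].
\]
We define $\nu$ to be the norm map $(E\otimes S^{\mathfrak g})_{hG}\to E^{hG}$ of~\cite{Kl}. It is an equivalence when $E$ is coinduced from the trivial group.

It remains to prove that $K\otimes_B\nu$ is an equivalence. This map is the norm map for $E\otimes K_G$, where $K_G$ is the tensor product of the cones of the maps $c_i\colon R[-2i]\to R$ of local systems on $BG$. Let $p\colon *\to BG$. The classes $c_i$ vanish in the algebra $p_*R$, so we get a map $K_G\to p_*R$. On stalks it sends the Koszul basis to the square-free monomials in the loop suspensions of the $c_i$. These monomials form a basis of $R^*(U(r))$. Thus $K_G\simeq p_*R$, and $E\otimes K_G\simeq p_*p^*E$ is coinduced.
\end{proof}

The map $\nu$ encodes the Gysin maps of the diagonal. Let $Y$ and $Y'$ be spaces over $X_1$, and let $\cG$ be the local system of chains on the fibres of $Y$. A class $x\in H_*(Y)$ is a homology class of $X$ with coefficients in $(0,\cG)$. So $\nu(x)$ gives a class in $H^*(X_1;\cG)$. For $y\in H_*(Y')$ we have
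\begin{equation}\label{eq:gysin}
\Delta^!(x\times y)=\nu(x)\cap y\ \in\ H_{*-d}(Y\times_{X_1}Y').
\end{equation}
To compare with~\cite{BGNX}, factor the diagonal as
\[
[M/G]\longrightarrow[M\times M/G]\longrightarrow[M/G]\times[M/G].
\]
The Gysin map of the second arrow is the transfer along the fibre $G$, which is cap product with the norm. The Gysin map of the first arrow is the Thom collapse onto the diagonal of $M$, which is cap product with the Poincar\'e dual. These are the two steps in the definition of $\nu$.

\section{Recognition of framed algebras}\label{S:rec}

\subsection{Factorization algebras}\label{SS:fact}

We recall the results that we need.

\begin{itemize}
\item[$\mathbf{1.}$] A space $T$ with a vector bundle of rank $m$ determines an operad $E_T$. The category of $E_T$-algebras is the limit over $T$ of the categories of $E_m$-algebras attached to the fibres. For $T=BSO(m)$ these are the framed $E_m$-algebras. For a manifold $T$ with its tangent bundle, they are the locally constant factorization algebras on $T$. An $E_{T\times\RR}$-algebra in $\Mod$ is the same as an $E_T$-algebra in $\Alg$. See~\cite[\S\S5.4.2, 5.4.5, 5.5.4]{HA}.

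\item[$\mathbf{2.}$] Let $Z$ be a framed $E_n$-algebra in $\Alg$. For a disjoint union of discs $c=\coprod D_j$ put $Z^{\otimes}(c)=\bigotimes Z(D_j)$. The factorization homology of $Q\in\Mfld$ is the algebra
\[
\int_QZ=\colim_{c\in\Disk_{/Q}}Z^{\otimes}(c).
\]
The indexing category is sifted~\cite{AF}, so the colimit can be computed in $\Mod$. If $Z$ is the restriction of a lax symmetric monoidal functor $Z\colon\Mfld\to\Alg$, there is a natural map $\int_QZ\to Z(Q)$.

\item[$\mathbf{3.}$] Call a factorization algebra on $\RR^{n+1}$ \emph{constructible} if it sends an inclusion of open discs to an equivalence whenever both discs contain the origin or neither does. Restrict such an algebra to the complement of the origin, and also push it forward along $x\mapsto|x|$. This gives an equivalence between constructible factorization algebras and triples $(F,P,v)$. Here $F$ is a locally constant factorization algebra on $S^n\times\RR_{>0}$, $P$ is a module over the algebra $F(S^n\times\RR_{>0})$, and $v\colon R\to P$ is a map. The module $P$ is the value on a ball about the origin, and $v$ is induced by the inclusion of the empty set. This is the description of factorization algebras on a cone~\cite[\S6]{Gi}, \cite{KSW}.
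\end{itemize}

\subsection{Radial data}

The group $SO(n+1)$ acts on $S^n$, and hence on $\int_{S^n}Z$.

\begin{defn}
A \textbf{radial datum} $(Z,P,v)$ consists of
\begin{itemize}
\item a framed $E_n$-algebra $Z$ in $\Alg$;
\item an equivariant module $P$ over $\int_{S^n}Z$;
\item an equivariant map $v\colon R\to P$, where $R$ has the trivial action.
\end{itemize}
A morphism consists of a map of algebras and a compatible equivariant map of modules preserving the vectors. The datum is \textbf{nondegenerate} if, for a disc $D\subset S^n$, the map
\[
Z(D)\longrightarrow P,\qquad z\longmapsto z\cdot v,
\]
is an equivalence.
\end{defn}

Since $S^n$ is connected, nondegeneracy does not depend on $D$.

A framed $E_{n+1}$-algebra $A$ in $\Mod$ has an associated radial datum $\rho(A)$. The algebra $Z$ is the restriction of $A$ along $D\mapsto D\times\RR$. The module is $P=\int_{\RR^{n+1}}A\simeq A$, with its $SO(n+1)$-action. The algebra $\int_{S^n}Z=\int_{S^n\times\RR}A$ acts by surrounding a ball with a spherical shell. The vector $v$ is the unit.

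\begin{thm}\label{T:rec}
The functor $\rho$ is an equivalence from framed $E_{n+1}$-algebras to nondegenerate radial data.
\end{thm}

\begin{proof}
We first remove the group action from the problem. Let $V$ be an oriented Euclidean space of dimension $n+1$, with unit sphere $S(V)$. Let $\Rad(V)$ be the category of triples consisting of an $E_{S(V)}$-algebra $Z$ in $\Alg$, a module $P$ over $\int_{S(V)}Z$, and a map $v\colon R\to P$. No equivariance is imposed. The construction above defines a functor
\[
\rho_V\colon\{E_V\text{-algebras}\}\longrightarrow\Rad(V).
\]
It uses only the polar coordinates $V\setminus0=S(V)\times\RR_{>0}$, and these are preserved by isometries. So $\rho_V$ is a natural transformation between functors of $V\in BSO(n+1)$.

Take the limit over $BSO(n+1)$ and apply \S\ref{SS:fact}.1. The source becomes the category of framed $E_{n+1}$-algebras. The total space of the universal sphere bundle is $BSO(n)$, and its vertical tangent bundle is the universal bundle. So the limit of the categories of $E_{S(V)}$-algebras is the category of framed $E_n$-algebras. Hence the target becomes the category of radial data, and the limit of the $\rho_V$ is $\rho$. Nondegeneracy is a condition on the underlying object of $\Rad(V)$. It therefore suffices to show, for one $V$, that $\rho_V$ is an equivalence onto the nondegenerate objects.

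By \S\ref{SS:fact}.1 and \S\ref{SS:fact}.3, the category $\Rad(V)$ is that of constructible factorization algebras on $V$, and $\rho_V$ is the inclusion of the full subcategory of locally constant ones. Let $F$ correspond to $(Z,P,v)$. For a box $W=D\times(a,b)$ in polar coordinates, the inclusion $W\subset V$ factors through the disjoint union of $W$ and a small ball about the origin. So $F(W)\to F(V)$ is the map $z\mapsto z\cdot v$. If $F$ is locally constant, this map is an equivalence.

Conversely, assume nondegeneracy. We only have to consider an inclusion of discs $O\subset O'$ with $0\notin O$ and $0\in O'$. Choose a box $W\subset O$. In the sequence
\[
F(W)\longrightarrow F(O)\longrightarrow F(O')\longrightarrow F(V),
\]
the first and last arrows are equivalences by constructibility, and the composite is an equivalence by nondegeneracy. So the middle arrow is an equivalence.
\end{proof}

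\begin{rmk}\label{R:rec}
Let $A$ be the algebra attached to a nondegenerate datum $(Z,P,v)$. The underlying equivariant object of $A$ is $P$. Under $Z(D)\simeq P$, left multiplication in $A$ is the given action of $Z(D)$ on $P$. Both assertions follow from $\rho(A)\simeq(Z,P,v)$.
\end{rmk}

\section{Operators on mapping stacks}\label{S:operators}

\subsection{Complements of embeddings}

\begin{lem}\label{L:compl}
There are two symmetric monoidal functors from $\Mfld$ to cospans of spaces, $Q\mapsto Q$ and $Q\mapsto\partial Q$. They send an embedding $Q\subset Q'$ to
\[
Q\to Q'\xleftarrow{=}Q'\qquad\text{and}\qquad
\partial Q\to Q'\setminus\mathring Q\leftarrow\partial Q'
\]
respectively. The cospans $Q\xrightarrow{=}Q\leftarrow\partial Q$ form a symmetric monoidal natural transformation from the first functor to the second.
\end{lem}

\begin{proof}
We may use embeddings into the interior. Identities then exist only up to isotopy, which suffices by~\cite{Hau}. We define a functor on $\Mfld\times[1]$. A $k$-simplex is a chain $Q_0\subset\dots\subset Q_k$ together with a sequence $\epsilon_0\leq\dots\leq\epsilon_k$ in $\{0,1\}$. For $i\leq j$ put
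\[
Y_{ij}=\begin{cases}Q_j&\text{if }\epsilon_i=0,\\ Q_j\setminus\mathring Q_i&\text{if }\epsilon_i=1.\end{cases}
\]
We have $Y_{ij}\subset Y_{i'j'}$ whenever $i'\leq i\leq j\leq j'$. For $i\leq j\leq l$, the space $Y_{il}$ is the homotopy pushout $Y_{ij}\cup_{Y_{jj}}Y_{jl}$. So the $Y_{ij}$ form a $k$-simplex in the category of cospans. By isotopy extension they form fibre bundles in families of embeddings. The construction commutes with face maps and disjoint unions, and sends a collar inclusion to an identity cospan up to equivalence.
\end{proof}

\subsection{The algebra of local operators}\label{SS:Z}

The functor $Y\mapsto X^Y$ turns cospans of spaces into spans of pairs, and disjoint unions into products. Compose it with Lemma~\ref{L:compl} and with $\Loc$. We obtain a natural transformation of lax symmetric monoidal functors $\Mfld\to\PrL$,
\[
\mathrm{res}_!\colon\Loc(X^Q)\longrightarrow\cT(Q):=\Loc(X^{\partial Q}),
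\]
where $\mathrm{res}\colon X^Q\to X^{\partial Q}$ is restriction. The embedding $\emptyset\subset Q$ gives these categories distinguished objects, namely $\one$ and $\mathrm{res}_!\one$.

Taking endomorphisms of the distinguished object is a lax symmetric monoidal functor from pointed objects of $\PrL$ to $\Alg$. Indeed, it is right adjoint to the symmetric monoidal functor $A\mapsto(\RMod_A,A)$; see~\cite[\S4.8.5]{HA}. So we get a transformation of lax symmetric monoidal functors $\Mfld\to\Alg$,
\begin{equation}\label{eq:BZ}
B(Q):=C^*(X^Q)\longrightarrow Z(Q):=\End_{\cT(Q)}(\mathrm{res}_!\one).
\end{equation}
On discs this is a map $B\to Z$ of framed $E_n$-algebras in $\Alg$. The notation agrees with \S\ref{SS:torsion}, since the constant maps give $X\simeq X^D$. Restricting local systems to the component of index $0$ gives a further map $Z\to Z_\partial$.

If $Q$ is closed, $\cT(Q)$ is the category of arrows in $\Mod$, and its distinguished object is $C_*(X_0^Q)\to C_*(X_1^Q)$. So this arrow is a $\Diff^+(Q)$-equivariant map of modules over $\int_QZ$. For $Q=S^n$ we put
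\begin{gather*}
U_B=\int_{S^n}B,\qquad U=\int_{S^n}Z,\qquad U_\partial=\int_{S^n}Z_\partial,\\
N=C_*(X^{S^n}),\qquad N_\partial=C_*(X_0^{S^n})[1].
\end{gather*}
Then $N$ is an equivariant $U$-module and $N_\partial$ is an equivariant $U_\partial$-module. There is a fibre sequence of equivariant $U$-modules
\begin{equation}\label{eq:fibre}
C_*(\Map(S^n,\XX))\longrightarrow N\longrightarrow N_\partial,
\end{equation}
in which $SO(n+1)$ acts by rotating the sphere.

By~\eqref{eq:BZ}, the algebra $U_B$ acts on $N$ through $U_B\to C^*(X^{S^n})$ and the cap product. The inclusion of the constant maps therefore induces an equivariant map of $U_B$-modules
\begin{equation}\label{eq:const}
C_*(X)\longrightarrow N.
\end{equation}
Here $U_B$ acts on $C_*(X)$ through $U_B\to C^*(X^{S^n})\to C^*(X)$, and $SO(n+1)$ acts trivially on the algebra $C^*(X)$ and its module $C_*(X)$.

\subsection{The action of one disc}

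Let $D$ be a hemisphere of $S^n$, and let $D'$ be a disc disjoint from $D$. Let $i\colon X\to X^{S^{n-1}}$ be the inclusion of the constant maps. Put $\cF=i^*i_!\one\in\Loc(X)$, and let $\eta\colon\one\to\cF$ be the unit of the adjunction.

\begin{lem}\label{L:disc}
\begin{enumerate}
\item We have $Z(D)=\End(i_!\one)$. The map $z\mapsto i^*z\circ\eta$ is an equivalence $Z(D)\to C^*(X;\cF)$.
\item We have $N\simeq C_*(X;\cF)$ as a module over $Z(D)\otimes B(D')$. An element $z$ acts through $i^*z\colon\cF\to\cF$, and $B(D')\simeq B$ acts by cap product. The map~\eqref{eq:const} is $C_*(X;\eta)$.
\item The same statements hold for $Z_\partial$ and $N_\partial$, with $\cF$ replaced by its quotient $(\cF_0,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $X\simeq X^D$, the restriction $X^D\to X^{\partial D}$ becomes $i$. So (1) is the adjunction between $i_!$ and $i^*$.

The module structure in (2) comes from the composite
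\[
\cT(D)\otimes\Loc(X^{D'})\to\cT(D)\otimes\cT(D')\to\cT(S^n)\xrightarrow{\cofib}\Mod.
\]
The first two arrows together are induced by the cospan
$\partial D\sqcup D'\to S^n\setminus\mathring D\leftarrow\emptyset$.
Its middle term is a disc. So the composite is the functor
$(\cG,\cH)\mapsto C_*(X;i^*\cG\otimes\cH)$.
Evaluating at $(i_!\one,\one)$ gives the description of $N$. The inclusion of the constant maps in $X^{S^n}=X\times_{X^{S^{n-1}}}X$ is the diagonal, which induces $\eta$.

For (3), apply the same arguments to the components of index $0$. Note that $C^*(X;(\cF_0,0))=C^*(X_0;\cF_0)$ and $C_*(X;(\cF_0,0))=C_*(X_0;\cF_0)[1]$.
\end{proof}

\section{Completion of radial modules}\label{S:completion}

We want to complete $N$ with respect to the Chern classes. These act through the choice of a disc in $S^n$, which is not rotation invariant, and they need not be central in $U$. In this section we show that the completion is nevertheless an equivariant $U$-module.

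Here $Z$ is any framed $E_n$-algebra in $\Alg$ with a map $B\to Z$, and $U=\int_{S^n}Z$. We will apply the results to $B$ itself and to the algebras $Z$ and $Z_\partial$ above.

\subsection{Localization of the algebra}

\begin{lem}\label{L:Zloc}
There is a map $Z\to Z_\loc$ of framed $E_n$-algebras in $\Alg$, natural in the algebra $Z$ under $B$, such that
\[
B_\loc\otimes_BZ\simeq Z_\loc\simeq Z\otimes_BB_\loc.
\]
In particular, a left or right $Z$-module is a $Z_\loc$-module if and only if it is local over $B$.
\end{lem}

\begin{proof}
Since $n\geq1$, the ring $\pi_*Z$ is graded commutative. If we invert some $c_i$ acting on $Z$ from the left, it therefore acts invertibly from the right as well. The \v{C}ech complex is a finite limit of such localizations. So $B_\loc\otimes_BZ$ is local as a right $B$-module. By symmetry, $Z\otimes_BB_\loc$ is local as a left $B$-module. Both thus map by equivalences to $B_\loc\otimes_BZ\otimes_BB_\loc$.

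The category $\RMod_Z$ is a framed $E_n$-algebra in $\PrL$. Consider the localizing subcategory generated by the compact object $K\otimes_BZ$. It is closed under all tensor operations with arbitrary objects, because $\RMod_Z$ is generated under colimits and shifts by its unit. So the quotient is again a framed $E_n$-algebra in $\PrL$, and the quotient functor is a map of such algebras~\cite[Proposition~2.2.1.9]{HA}. Let $Z_\loc$ be the endomorphism algebra of the unit of the quotient. A map of algebras under $B$ preserves the generators $K\otimes_BZ$, which gives naturality.

The quotient is identified with the right $Z$-modules that are local over $B$. The map $Z\to B_\loc\otimes_BZ$ has local target, and its fibre lies in the subcategory generated by $K\otimes_BZ$. So it is the localization of the unit, and $Z_\loc\simeq B_\loc\otimes_BZ$. The second equivalence follows from the first paragraph. Finally, extension of scalars along $Z\to Z_\loc$ is localization over $B$, on either side. This gives the last assertion.
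\end{proof}

\subsection{Localization over the sphere}

Put $U_\loc=\int_{S^n}Z_\loc$. The map $U\to U_\loc$ is equivariant.

\begin{prop}\label{P:Uloc}
For every disc $D\subset S^n$ and every $U$-module $P$, the natural map
\[
Z_\loc(D)\otimes_{Z(D)}P\longrightarrow U_\loc\otimes_UP
\]
is an equivalence. The same holds for right modules.
\end{prop}

\begin{proof}
For $c\in\Disk_{/S^n}$ put $P_c=Z_\loc^{\otimes}(c)\otimes_{Z^{\otimes}(c)}P$. Sifted colimits commute with tensor powers, so the bar construction gives
\[
U_\loc\otimes_UP\simeq\colim_cP_c.
\]

Let $c=D_1\sqcup\dots\sqcup D_k$ with $k\geq1$. We claim that $P_{D_1}\to P_c$ is an equivalence. Removing a small disc disjoint from $c$ leaves a disc $D^+$ that contains $c$. Since $Z(D_1)\to Z(D^+)$ is an equivalence, and likewise for $Z_\loc$, the map $P_{D_1}\to P_{D^+}$ is an equivalence of $Z^{\otimes}(c)$-modules. But $P_{D^+}$ is a module over $Z_\loc(D_j)$ for every $j$. So $P_{D_1}$ is already local for each of the discs $D_2,\dots,D_k$. The module $P_c$ is obtained from $P_{D_1}$ by localizing for these discs in turn, and the claim follows.

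Since $\Disk_{/S^n}$ is sifted, the forgetful functor from the category of objects under $D$ is cofinal. For each map $D\to c$, the claim shows that $P_D\to P_c$ is an equivalence. So the diagram under $D$ is constant, and its indexing category has an initial object. Its colimit is $P_D$. The proof for right modules is the same.
\end{proof}

Call a $U$-module torsion, local or complete if it is so as a module over $B(D)$. Any two discs are isotopic, so this does not depend on $D$.

\begin{cor}\label{C:compl}
Let $P$ be an equivariant $U$-module.
\begin{enumerate}
\item There is an equivariant map of $U$-modules $P\to\widehat P$ which is a completion over $B(D)$ for every $D$.
\item If $L$ is a local and $C$ a complete $U$-module, then $\Hom_U(L,C)=0$.
\item If $P$ is torsion, then $P\to\widehat P\to U_\loc\otimes_U\widehat P$ is a fibre sequence of equivariant $U$-modules.
\end{enumerate}
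\end{cor}

\begin{proof}
By Lemma~\ref{L:Zloc} and Proposition~\ref{P:Uloc}, the functor $U_\loc\otimes_U-$ is localization over $B(D)$. In particular $U_\loc\otimes_UU_\loc\simeq U_\loc$, and the $U_\loc$-modules are exactly the local $U$-modules. The statement for right modules gives $U_\loc\simeq U\otimes_BB_\loc$. Hence
\[
\Hom_U(U_\loc,C)\simeq\Hom_B(B_\loc,C)
\]
for every $U$-module $C$. This proves (2), since $U_\loc$ generates the local modules.

Define $\widehat P$ as the cofibre of $\Hom_U(U_\loc,P)\to P$. The construction is equivariant. The first term is a $U_\loc$-module, so it is local. The map becomes an equivalence after applying $\Hom_U(U_\loc,-)$, so $\widehat P$ is complete. This proves (1).

Since $P\to\widehat P$ has local fibre, the square formed by this map and its localization is cartesian. If $P$ is torsion, then $U_\loc\otimes_UP=0$, which gives (3).
\end{proof}

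\section{The brane algebra}\label{S:brane}

We return to the algebras $Z$ and $Z_\partial$ of \S\ref{SS:Z}.

\begin{thm}\label{T:main}
Let $\XX=[M/G]$ be an oriented stack of dimension $d$ as in the Conventions, and let $n\geq1$. Then
\[
I=C_*(\Map(S^n,\XX))[-d]
\]
is a non-unital framed $E_{n+1}$-algebra with the following properties.
\begin{enumerate}
\item The group $SO(n+1)$ acts by rotating $S^n$.
\item The product on homology is the brane product.
\item The algebra $I$ is the fibre of a morphism $A\to A'$ of unital framed $E_{n+1}$-algebras, where $A\simeq C^*(X;\cF)$. If $\partial M=\emptyset$ and the Chern classes $c_i$ are nilpotent, then $A'=0$ and $I$ is unital.
\item For every closed oriented $n$-manifold $Q$, the complex $C_*(\Map(Q,\XX))$ is a $\Diff^+(Q)$-equivariant module over $\int_{Q\times\RR}A$.
\end{enumerate}
\end{thm}

\subsection{Construction}

The construction has three steps.

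\begin{description}
\item[Step 1.] \emph{The invariant vector.}
Let $\widehat N$ be the completion of Corollary~\ref{C:compl}. Regard the duality map $C_*(X)\to C^*(X)[d]$ as a map of $U_B$-modules, through $U_B\to C^*(X)$. It is equivariant for the trivial actions, and its fibre is local by Proposition~\ref{P:dual}. The module $\widehat N$ is complete over $U_B$.

By Corollary~\ref{C:compl}(2) for $U_B$, restriction along the duality map is an equivalence on spaces of module maps to $\widehat N$. It remains an equivalence on homotopy fixed points. So the composite of~\eqref{eq:const} with $N\to\widehat N$ extends uniquely to an equivariant map of $U_B$-modules
\[
C^*(X)[d]\longrightarrow\widehat N.
\]
The image of the unit of $C^*(X)$ is an equivariant map $v\colon R\to\widehat N[-d]$.

In the same way, $N\to N_\partial$ extends uniquely to an equivariant map of $U$-modules $\widehat N\to\widehat N_\partial$. Let $v_\partial$ be the image of $v$. We have obtained a morphism of radial data
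\begin{equation}\label{eq:data}
(Z,\widehat N[-d],v)\longrightarrow(Z_\partial,\widehat N_\partial[-d],v_\partial).
\end{equation}

\item[Step 2.] \emph{Nondegeneracy.}
Use the discs $D$ and $D'$ of Lemma~\ref{L:disc}. The map $N\to\widehat N$ is a completion over $B(D')$. So Proposition~\ref{P:dual} and Lemma~\ref{L:disc}(2) give
\[
\widehat N[-d]\simeq C^*(X;\cF).
\]
By the naturality of $\nu$, the vector $v$ corresponds to $\eta$.

An element $z\in\pi_*Z(D)$ acts on $\widehat N$ by a $B(D')$-linear map extending its action on $N$. Such an extension is unique, so it is $C^*(X;i^*z)$. Therefore
\[
z\cdot v=i^*z\circ\eta.
\]
By Lemma~\ref{L:disc}(1), the map $z\mapsto z\cdot v$ is an equivalence. Replacing $\cF$ by $(\cF_0,0)$ gives the same conclusion for the second datum in~\eqref{eq:data}.

\item[Step 3.] \emph{Removing the completion.}
If $(Z,P,v)$ is nondegenerate, then so is $(Z_\loc,U_\loc\otimes_UP,v)$, by Proposition~\ref{P:Uloc}. Apply this functorial construction to~\eqref{eq:data}. We obtain a commutative square of nondegenerate radial data. Theorem~\ref{T:rec} turns it into a square of unital framed $E_{n+1}$-algebras
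\[
\begin{array}{ccc}
A&\longrightarrow&A_\partial\\
\downarrow&&\downarrow\\
A_\loc&\longrightarrow&A_{\partial,\loc}.
\end{array}
\]
Put $A'=A_\partial\times_{A_{\partial,\loc}}A_\loc$. The fibre of $A\to A'$ is a non-unital framed $E_{n+1}$-algebra, since limits of algebras are computed on underlying objects.

The modules $N$ and $N_\partial$ are torsion, by Lemma~\ref{L:disc} and Proposition~\ref{P:dual}. By Corollary~\ref{C:compl}(3), the vertical fibres of the square are $N[-d]$ and $N_\partial[-d]$. By~\eqref{eq:fibre}, the fibre of $A\to A'$ is therefore $I$. This identification is one of equivariant $U$-modules.
\end{description}

\subsection{Proof of Theorem~\ref{T:main}}

Property (1) follows from Step 3 and Remark~\ref{R:rec}. For (3), we identified $A$ with $C^*(X;\cF)$ in Step 2. If $\partial M=\emptyset$, then $A_\partial$ and $A_{\partial,\loc}$ vanish. If the $c_i$ are nilpotent, then $B_\loc=0$ and $A_\loc$ vanishes. Property (4) was established for $\int_QZ$ in \S\ref{SS:Z}, and $\int_QZ\simeq\int_{Q\times\RR}A$ because $\rho(A)$ has first component $Z$.

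It remains to identify the product. Since $I$ is the fibre of an algebra map out of $A$, its product factors as $I\otimes I\to A\otimes I\to I$. By Step 2, the map $I\to A$ sends a class $x$ to $\nu(x)$. By Remark~\ref{R:rec} and Lemma~\ref{L:disc}(2), we get
\[
x\cdot y=(i^*z)_*(y),
\]
where $z\colon i_!\one\to i_!\one$ is the map adjoint to $\nu(x)$. Only the components of index $1$ enter this formula.

Put $Y=X_1^{S^n}$, the fibre product of two copies of $X_1$ over $X_1^{S^{n-1}}$. Let $s,t\colon Y\to X_1$ be the projections, which are the evaluations at the two poles. By base change, $i^*i_!=t_!s^*$ and $\cF_1=t_!\one$. The multiplication of the monad $i^*i_!$ is induced by the composition map
\[
m\colon Y\times_{X_1}Y\longrightarrow Y,
\]
which is restriction along the pinch map $S^n\to S^n\vee S^n$. The map $i^*z$ is the composite
\[
i^*i_!\one\xrightarrow{\ i^*i_!(\nu(x))\ }i^*i_!i^*i_!\one\longrightarrow i^*i_!\one.
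\]
On homology, the first arrow is cap product with $s^*\nu(x)$ and the second is $m_*$. With~\eqref{eq:gysin} this gives
\[
x\cdot y=m_*\big(s^*\nu(x)\cap y\big)=m_*\Delta^!(x\times y).
\]
This is the definition of the brane product in~\cite{BGNX}, except that the two spheres are joined at opposite poles. The choices of base point differ by a rotation, which acts trivially on homology. \qed

\medskip

Passing to homology gives the claim of~\cite{BGNX} for our stacks.

\begin{cor}
Let $R$ be an ordinary commutative ring. The shifted homology $H_{*+d}(\Map(S^n,\XX))$ is an algebra over the homology of the framed little $(n+1)$-discs operad in positive arities. The structure extends the brane product and the action of $H_*(SO(n+1))$.
\end{cor}

By the theorem of Sullivan and Voronov~\cite[Theorem~5.1.1]{CV}, this homology operad is that of the $n$-dimensional cactus operad.

\section{The cyclic Deligne conjecture}\label{S:Deligne}

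Let $E$ be a framed $E_n$-algebra in $\Mod$. Its Hochschild cochains and chains are
\[
HH^*(E)=\End_{\int_{S^{n-1}\times\RR}E}(E),\qquad HH_*(E)=\int_{S^n}E.
\]
The higher Deligne conjecture, now a theorem~\cite[\S5.3]{HA}, says that $HH^*(E)$ is an $E_{n+1}$-algebra. It acts on $HH_*(E)$ through any disc in $S^n$. The cyclic version asks for a framed structure when $E$ satisfies a duality condition.

\begin{thm}\label{T:Deligne}
Let $d$ be an integer, and let $P$ be either $HH_*(E)[-d]$ or its $R$-linear dual. Suppose that $v\colon R\to P$ is $SO(n+1)$-equivariant and that acting on $v$ gives an equivalence $HH^*(E)\to P$. Then $HH^*(E)$ is a framed $E_{n+1}$-algebra. Its $SO(n+1)$-action corresponds to the rotation action on $P$.
\end{thm}

\begin{proof}
Factorization homology with coefficients in $E$ is a symmetric monoidal functor from the category of oriented $n$-dimensional bordisms to the Morita category of $R$-algebras~\cite{Sch}. Passing to modules gives a functor to $\PrL$.

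The complements in Lemma~\ref{L:compl} are bordisms. So we obtain a symmetric monoidal functor $\cT\colon\Mfld\to\PrL$. Here $\cT(Q)$ is the category of modules over $\int_{\partial Q\times\RR}E$, with distinguished object $\int_QE$. Take endomorphisms of the distinguished objects, as in \S\ref{SS:Z}. This gives a framed $E_n$-algebra $Z$ in $\Alg$ with $Z(D)=HH^*(E)$, and makes $HH_*(E)$ an equivariant module over $\int_{S^n}Z$. The dual of $HH_*(E)$ is then an equivariant module over $\int_{S^n}Z^{\mathrm{op}}$, where the opposite is taken in $\Alg$.

By hypothesis, $(Z,P,v)$ is a nondegenerate radial datum in the first case, and $(Z^{\mathrm{op}},P,v)$ is one in the second. Apply Theorem~\ref{T:rec}.
\end{proof}

For $n=1$, the two cases are the cyclic Deligne conjecture for smooth Calabi--Yau algebras and for symmetric Frobenius algebras; see~\cite{BR}. The proof uses nothing about $E$ except the functor on bordisms. It therefore applies to any oriented $n$-dimensional field theory with values in $\PrL$ that has a nondegenerate invariant vector on $S^n$.

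\section{Examples}\label{S:examples}

\subsection{The case of manifolds}

Let $M$ be a closed manifold, oriented over an arbitrary commutative ring spectrum $R$. Take $r=0$. No completion occurs, and $v$ is the fundamental class of the constant maps. Theorem~\ref{T:main} makes $C_*(M^{S^n})[-d]$ a unital framed $E_{n+1}$-algebra, with no connectivity assumption on $M$.

The construction uses only the homotopy type of $M$ and its fundamental class. So this algebra is invariant under oriented homotopy equivalences, and it is defined for every Poincar\'e duality space over $R$.

\subsection{Orbifolds and finite groups}

For a closed oriented orbifold and $R=\mathbb Q$, the cohomology is finite dimensional. The Chern classes are then nilpotent, and the brane algebra is unital.

With other coefficients the algebra $A'$ can be non-zero. Let $\XX=[*/\Gamma]$ for a finite group $\Gamma$, let $R=k$ be an ordinary ring, and let $n=1$. The local system $\cF$ is $k\Gamma$ with the conjugation action, and $\nu$ is the usual norm map. The fibre sequence $I\to A\to A'$ becomes
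\[
C_*(\Gamma;k\Gamma)\longrightarrow C^*(\Gamma;k\Gamma)\longrightarrow\widehat C^*(\Gamma;k\Gamma).
\]
So the map from Hochschild cochains to Tate--Hochschild cochains of $k\Gamma$ is a morphism of framed $E_2$-algebras. Its fibre is the string topology algebra of $[*/\Gamma]$.

\subsection{Compact Lie groups}

Let $\XX=[*/H]$ for a compact connected Lie group $H$, let $R=\mathbb C$, and let $n=2$. Then
\[
A=C^*(BH;C_*(\Omega H)).
\]
Its homology is a completion of the equivariant homology of the based loop group computed in~\cite{BFM}, which is the ring of functions on the Coulomb branch of pure gauge theory~\cite{BFN}. Theorem~\ref{T:main} makes $A$ a framed $E_3$-algebra. The brane algebra of $\XX$ is the local cohomology of $A$ along the augmentation ideal of $H^*(BH)$.

The subgroup $SO(2)\subset SO(3)$ fixes the vertical axis. So $A^{hSO(2)}$ is an associative algebra, whose homology is a module over $H^*(BSO(2))=\mathbb C[\hbar]$. A half-turn about a horizontal axis inverts $SO(2)$ and reverses the vertical axis. It induces an anti-automorphism of $A^{hSO(2)}$ sending $\hbar$ to $-\hbar$. The same argument gives such an algebra, with such an anti-automorphism, for every oriented stack $[M/G]$.

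\end{document}
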